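\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\cl}{cl}

\title[General position for algebraic cycles]{Stratified General Position and Intersection Products for Algebraic Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, by means of logarithmic diagonals, a stratified general position theorem for products of algebraic cycles modulo rational equivalence. On any singular variety it gives an intersection product for cycles of complementary perversities, which takes values in the Chow group, does not depend on a resolution, and lifts the Goresky--MacPherson pairing.
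\end{abstract}

\maketitle

Two chains in a singular space cannot always be pushed off the singular set, but they can be put in general position inside each stratum. This theorem of McCrory \cite{Mc} underlies the intersection pairing of Goresky and MacPherson \cite{GM}. McCrory, Parusi\'nski, and P\u aunescu \cite{MPP} proved it for semialgebraic subsets of a projective variety. Their isotopies do not preserve algebraic cycles, so they give no information about rational equivalence.

Friedlander and Ross \cite{FR} defined Chow groups of cycles with perversity conditions and raised the problem of lifting the Goresky--MacPherson pairing to these groups. The obstacle they identified is the lack of any algebraic substitute for stratified general position. Ross \cite{R} used a resolution to construct a pairing with values in the Chow group in three cases: one cycle is a divisor, both are $2$-cycles on a fourfold, or the singular locus is a curve. Some of these pairings need rational coefficients. He left open whether they depend on the resolution and whether they agree in general with the topological pairing. (The intersection Chow groups of Corti and Hanamura \cite{CoH} are of a different kind, and their theory relies on conjectures about algebraic cycles.)

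We construct the pairing for cycles of all dimensions on all varieties over a perfect field, with integer coefficients in characteristic zero, and we answer both of Ross's questions (Theorem \ref{product}). The main step is Theorem \ref{main}: the product of two cycles satisfies, up to rational equivalence, the dimension estimate that stratified general position would give. Neither cycle is moved. Instead we specialize to the normal bundle of the logarithmic diagonal of Kato and Saito \cite{KaS}, where the tangent directions to a stratum appear as a quotient bundle. The idea of getting dimension estimates from deformation to the normal cone occurs in Gillet's proof that the coniveau filtration of a smooth variety is multiplicative \cite{Gi}. We also show that in a further range of perversities, which includes Mumford's theory on normal surfaces, the topological product of algebraic cycles is algebraic (Theorem \ref{mumford}).

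\section{Adapted stratifications}\label{adapted}

Let $k$ be a perfect field. Put $\Lambda=\Z$ if $k$ has characteristic zero, and $\Lambda=\Z[1/\ell]$ if $k$ has characteristic $\ell>0$. Schemes are separated and of finite type over $k$, varieties are integral, and $\dim\emptyset=-\infty$. Cycles and Chow groups have coefficients in $\Lambda$. By a \emph{resolution} of a variety $X$ we mean a projective, surjective, generically finite morphism $Y\to X$ from a smooth variety, whose degree is invertible in $\Lambda$. In characteristic zero it is birational. Resolutions exist by Hironaka's theorem and \cite{T}.

We use the intersection theory of \cite{F}. A morphism $\pi:Y'\to Y$ of smooth varieties has a refined pull-back $\pi^!:\CH(Q)\to \CH(Q\times_YY')$ for every scheme $Q$ over $Y$. These maps are functorial, and they commute with each other and with proper push-forward (\cite{F} \S\S6.2--6.6). If $\pi$ is proper, surjective and generically finite, then
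\begin{equation}\label{degree}
\pi_*\pi^!=\deg\pi\quad\text{on }\CH(Q),
\end{equation}
because an operational class on $Y$ is determined by its value on $[Y]$ (\cite{F} Corollary 17.4). We omit push-forwards by closed immersions from the notation.

A \emph{stratification} of a reduced scheme $X$ is given by closed subsets $X=X_d\supset X_{d-1}\supset\dots\supset X_{-1}=\emptyset$ such that $X_j\setminus X_{j-1}$ is empty or smooth of pure dimension $j$. The connected components of these differences are the \emph{strata}. For closed subsets $A_1,\dots,A_n$ of $X$ set
$$
e(A_1,\dots,A_n)=\max_S\Big(\sum_{i=1}^n\dim(A_i\cap S)-(n-1)\dim S\Big),
$$
where $S$ runs over the strata. This number would bound $\dim\bigcap A_i$ if the $A_i$ were in general position in every stratum.

For a morphism $Q\to X$, let $F_e\CH(Q/X)$ be the submodule of $\CH(Q)$ generated by the subvarieties whose image in $X$ has dimension at most $e$. It is zero for $e<0$, and it is preserved by proper push-forward over $X$. We write $F_e$ if there is no ambiguity.

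Let $h:Y\to X$ be a morphism from a smooth variety, and let $\Delta_Y:Y\to Y^n$ be the diagonal. For a morphism $P\to Y^n$ put $P_\Delta=P\times_{Y^n}Y$. We say that $P$ \emph{lies over} $(A_1,\dots,A_n)$ if its image in $X^n$ is contained in $A_1\times\dots\times A_n$. A stratification of $X$ is \emph{adapted} to $h$ if
\begin{equation}\label{estimate}
\Delta_Y^!\,\CH(P)\subset F_{e(A_1,\dots,A_n)}\CH(P_\Delta/X)
\end{equation}
for all $n\ge2$, all closed sets $A_1,\dots,A_n$, and all $P\to Y^n$ lying over them. The general position theorem is the following.

\begin{thm}\label{main}
Let $X$ be a reduced scheme. Given finitely many morphisms from smooth varieties to $X$ and finitely many closed subsets of $X$, there is a stratification of $X$ that is adapted to each of the morphisms and for which each of the subsets is a union of strata.
\end{thm}

Taking $P=\prod h^{-1}(A_i)$, we see that the product of cycles on $Y$ supported over $A_1,\dots,A_n$ is represented by a cycle supported over a subset of $\bigcap A_i$ of dimension at most $e(A_1,\dots,A_n)$. This is the counterpart, for rational equivalence, of Proposition 1.3 of \cite{MPP}. We prove Theorem \ref{main} in section \ref{construction}, and first derive its consequences.

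Let $X$ be a stratified variety of dimension $d\geq 1$, let $\Sigma=X_{d-1}$, and let $X_\reg\supset X\setminus\Sigma$ be the smooth locus. As in \cite{FR}, a \emph{perversity} is a sequence of integers $\bar p=(p_1,\dots,p_d)$ with $p_1=0$ and $p_c\le p_{c+1}\le p_c+1$. We put $p_0=0$. The top perversity $\bar t$ has $t_c=c-1$ for $c\geq 1$. A closed set $A$ is \emph{$(r,\bar p)$-allowable} if
$$
\dim(A\cap S)\le r-c+p_c\quad\text{for every stratum $S$ of codimension $c\ge 0$.}
$$
The group $A^w_{r,\bar p}(X)$ of \cite{R} is generated by the allowable subvarieties of dimension $r$. The relations are $[V(0)]=[V(\infty)]$, where $V\subset X\times\proj^1$ is an $(r+1)$-dimensional variety dominating $\proj^1$ whose fibers $V(0)$ and $V(\infty)$ are allowable. The group $A_{r,\bar p}(X)$ of \cite{FR} uses only families over an affine line all of whose fibers are allowable. It surjects onto $A^w_{r,\bar p}(X)$, so a pairing of the groups $A^w$ gives one of the groups $A$.

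A statement holds for \emph{sufficiently fine} stratifications if it holds for all refinements of some fixed one. Since $c-p_c$ is nondecreasing, a set that is allowable for a refinement of $\mathcal S$ is allowable for $\mathcal S$.

\begin{thm}\label{product}
Let $X$ be a variety of dimension $d$ with a resolution $f:Y\to X$. For every sufficiently fine stratification, all $r,s$, and all perversities with $\bar p+\bar q\le\bar t$, there is a commutative pairing
$$
A^w_{r,\bar p}(X)\times A^w_{s,\bar q}(X)\to \CH_m(X),\qquad m=r+s-d,
$$
with the following properties.
\begin{enumerate}
\item The product of cycles $Z$ and $W$ is the image of a class $Z\cdot W\in\CH_m(|Z|\cap|W|)$ whose restriction to $X_\reg$ is the usual refined product. If $f$ is birational, then $Z\cdot W=f_*(\tilde Z\cdot\tilde W)$, where $\tilde Z,\tilde W$ are the proper transforms.
\item The class $Z\cdot W$ is the same for all choices of resolution, stratification and perversities for which it is defined.
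\item If $X$ is quasi-projective, the pairing lifts to one with values in $A^w_{m,\bar t}(X)$.
\item If $X$ is quasi-projective and $k=\C$, the class of $Z\cdot W$ in $H^{BM}_{2m}(X;\Z)$ is the Goresky--MacPherson product of the classes of $Z$ and $W$.
\end{enumerate}
\end{thm}

The formula in (1) is the one proposed by Ross. That it works in general follows from the next lemma.

\begin{lem}\label{error}
Suppose the stratification is adapted to $f$. Let $A$ be $(r,\bar p)$-allowable and let $B$ be $(s,\bar q)$-allowable, with $\bar p+\bar q\le\bar t$. For $\alpha\in\CH_r(f^{-1}A)$ and $\beta\in\CH_s(f^{-1}B)$, the class of $\alpha\cdot\beta$ in $\CH_m(f^{-1}(A\cap B))/F_{m-1}$ depends only on the restrictions of $\alpha$ and $\beta$ over $X\setminus\Sigma$.
\end{lem}

\begin{proof}
If $\alpha$ vanishes over $X\setminus\Sigma$, it comes from $f^{-1}(A\cap\Sigma)$. For a stratum of codimension $c\ge1$,
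\begin{equation}\label{count}
\dim(A\cap S)+\dim(B\cap S)-\dim S\le m-c+p_c+q_c\le m-1 .
\end{equation}
Thus $e(A\cap\Sigma,B)\le m-1$, and $\alpha\cdot\beta\in F_{m-1}$ by \eqref{estimate}. The same argument applies to $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product} (1)--(3)]
By Theorem \ref{main} there is a stratification $\mathcal S_0$ adapted to $f$. If $f$ is birational, we choose it so that $f$ is an isomorphism over the open stratum. We give $X$ any refinement of $\mathcal S_0$, and we always apply Lemma \ref{error} to $\mathcal S_0$.

Let $Z$ be an $r$-cycle supported on an allowable set $A$. A \emph{lift} of $Z$ is a class $\alpha\in\CH_r(f^{-1}A)$ whose restriction over $X_\reg$ is $f^!(Z|_{X_\reg})$. Lifts exist because restriction to an open set is surjective on Chow groups. Choose lifts $\alpha,\beta$ of $Z,W$, and set
$$
Z\cdot W=(\deg f)^{-1}f_*(\alpha\cdot\beta).
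$$
Since $f_*$ kills $F_{m-1}$ in dimension $m$, Lemma \ref{error} shows that this does not depend on the lifts. The product is bilinear, commutative, and compatible with enlarging the supports. Property (1) follows from \eqref{degree} and Lemma \ref{error}.

Let $V\subset X\times\proj^1$ define a relation. Choose a class on $(f\times\id)^{-1}V$ that restricts to $(f\times\id)^![V]$ over $X_\reg\times\proj^1$. Its refined pull-backs to $0$ and $\infty$ are lifts of $[V(0)]$ and $[V(\infty)]$, and they have the same image in $\CH_r(Y)$. Hence $(\deg f)^{-1}\alpha\cdot\beta$ defines a pairing
\begin{equation}\label{upstairs}
A^w_{r,\bar p}(X)\times A^w_{s,\bar q}(X)\to\CH_m(Y)/F_{m-1},
\end{equation}
and the pairing of the theorem is its composite with $f_*$.

For (2), let $f_i:Y_i\to X$, $i=1,2$, be resolutions, each with its own stratification and perversities. Let $z_i\in\CH_m(|Z|\cap|W|)$ be the resulting products. Take a component $T$ of $Y_1\times_XY_2$ that dominates $X$ and a resolution $Y_3\to T$, with maps $\pi_i:Y_3\to Y_i$ and $f_3:Y_3\to X$. Let $\alpha_1$ be a lift of $Z$ to $Y_1$ and $\beta_2$ a lift of $W$ to $Y_2$. By \eqref{degree}, $\pi_{1*}\pi_2^!\beta_2$ is a lift of $(\deg\pi_1)W$ to $Y_1$. The projection formula gives
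$$
f_{3*}(\pi_1^!\alpha_1\cdot\pi_2^!\beta_2)=f_{1*}(\alpha_1\cdot\pi_{1*}\pi_2^!\beta_2)=(\deg f_3)\,z_1 .
$$
By symmetry the left side also equals $(\deg f_3)z_2$. So $z_1-z_2$ is killed by the degree of each such $T$ over $X$. The sum of these degrees, counted with multiplicity, is $\deg f_1\deg f_2$, which is invertible in $\Lambda$. Thus $z_1=z_2$.

For (3) it suffices to factor $f_*$ through a map $\varphi:\CH_m(Y)/F_{m-1}\to A^w_{m,\bar t}(X)$. Choose a reduced divisor $D\supset f^{-1}\Sigma$. By the moving lemma on the smooth quasi-projective variety $Y$ (\cite{KL} Theorem 1.10, in degree $0$), the group $\CH_m(Y)$ is generated by the subvarieties not contained in $D$, with relations given by the families in $Y\times\proj^1$ whose fibers over $0$ and $\infty$ meet $D$ properly. The images of these fibers are $(m,\bar t)$-allowable. So push-forward of such cycles defines $\varphi:\CH_m(Y)\to A^w_{m,\bar t}(X)$.

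Let $V\subset Y$ be a variety with $\dim f(V)<\dim V=m$. We must show $\varphi[V]=0$, and this is clear if $V\not\subset D$. Suppose $V\subset D$. The local ring $\mathcal O_{Y,V}$ is regular, and its residue field is infinite since $m\ge1$. So there is a variety $T\supset V$ of dimension $m+1$, not contained in $D$, which is regular at the generic point of $V$. In the semilocal ring of $T$ at the generic points of $T\cap D$, choose a function that is a uniformizer at $V$ and a unit at the other points. Let $G\subset Y\times\proj^1$ be the closure of its graph. Then $[G(0)]=[V]+V'$, where $V'$ and $G(\infty)$ meet $D$ properly. Therefore
$$
\varphi[V]=f_*[G(\infty)]-f_*V'=f_*[G(\infty)]-f_*[G(0)].
$$
Both $f(G(0))$ and $f(G(\infty))$ meet $\Sigma$ in dimension less than $m$. Hence the right side is zero in $A^w_{m,\bar t}(X)$.
\end{proof}

\begin{rem}
Using \eqref{estimate} with $n$ factors, the same construction gives a multilinear product $\prod_iA^w_{r_i,\bar p_i}(X)\to\CH_m(X)$, with $m=\sum r_i-(n-1)d$, whenever $\sum\bar p_i\le\bar t$. Indeed, the bound in \eqref{count} becomes $m-c+\sum_i(\bar p_i)_c\le m-1$.
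\end{rem}

\begin{rem}
Let $k=\C$, and require the product to be the usual one for cycles that meet only in $X_\reg$. Two features of Theorem \ref{product} are then forced, however fine the stratification.

(a) The condition $\bar p+\bar q\le\bar t$ cannot be dropped. This is Zobel's example (see \cite{FR} \S4). Let $X\subset\proj^4$ be the cone over a smooth quadric surface, $\bar p=(0,0,1)$, and $\bar q=(0,1,2)$. Let $\Pi,\Pi_1$ be general planes of one ruling, $\Pi_2$ a general plane of the other, and $L_i\subset\Pi_i$ general lines. Then $\Pi$ is $(2,\bar p)$-allowable, and both $L_i$ equal $\Pi_1\cap\Pi_2$ in $A^w_{1,\bar q}(X)$. But $\Pi$ misses $L_1$ and meets $L_2$ transversally in one point.

(b) In (3) the target cannot be $A_{m,\bar t}(X)$. Let $X=\proj^2$ and suppose $\Sigma$ contains two lines, so that $X\setminus\Sigma$ has a nonconstant unit $u$. Then $\sum n_ix_i\mapsto\prod u(x_i)^{n_i}$ is well defined on $A_{0,\bar t}(X)$, because units on the affine line are constant. The lines $Z_\lambda$ of a general pencil are equal in $A_{1,\bar t}(X)$, and a general line $W$ has perversity zero. But $u(Z_\lambda\cap W)$ is not constant.
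\end{rem}

\begin{rem}
Friedlander and Ross hoped for a product with values in $A_{m,\bar p+\bar q}(X)$. By (b) the target has to be modified, and with the target $A^w$ Theorem \ref{product} gives such a product when $\bar p+\bar q=\bar t$. For smaller $\bar p+\bar q$ we do not prove that $Z\cdot W$ is represented by a cycle of perversity $\bar p+\bar q$.
\end{rem}

\section{Comparison with intersection homology}\label{comparison}

In this section $k=\C$ and $X\subset\proj^N$ is quasi-projective. Let $\mathcal W$ be an algebraic Whitney stratification refining $\mathcal S_0$ on whose strata the sheaves $R^jf_*\Z$ are locally constant. We write $A=|Z|$, $B=|W|$, $a=d-r$, $b=d-s$, and we denote the dualizing complex by $\DD_X$.

Let $\IC_{\bar p}$ be Deligne's complex \cite{GM2}, normalized to be $\Z$ in degree $0$ on the open stratum and truncated above degree $2p_c$ along the strata of complex codimension $c$. For such a stratum $i:S\to X$ of $\mathcal W$, with $c\ge1$, the complex $i^!\IC_{\bar p}$ has locally constant cohomology in degrees $\ge2p_c+2$. The set $A\cap S$ has complex codimension at least $a-p_c$ in $S$. Hence
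\begin{equation}\label{vanishing}
H^j_{A\cap S}(S,i^!\IC_{\bar p})=0\quad\text{for }j\le2a+1 .
\end{equation}
So the class of $Z$ on the open stratum extends uniquely to $H^{2a}_A(X,\IC_{\bar p})$, and this extension is the intersection homology class of $Z$. The Goresky--MacPherson product is induced by the morphism $\IC_{\bar p}\otimes^L\IC_{\bar q}\to\DD_X[-2d]$ that extends the orientation of the open stratum (\cite{GM2} \S5.2).

Theorem 1.1 and Proposition 1.3 of \cite{MPP} provide an algebraic stratification $\mathcal S_1$ of $X$ refining $\mathcal W$, and a continuous family of stratum-preserving semialgebraic homeomorphisms $\Psi_v$ of $X$. Here $v$ lies in a ball about $0$, $\Psi_0=\id$, and for general $v$ every stratum $S$ of $\mathcal S_1$ satisfies
\begin{equation}\label{semialgebraic}
\dim_{\mathbb R}(A\cap\Psi_v^{-1}(B)\cap S)\le2\big(\dim(A\cap S)+\dim(B\cap S)-\dim S\big).
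\end{equation}
Let $U$ be the open stratum of $\mathcal S_1$. We compare the two products by means of the following lemma.

\begin{lem}\label{sheaves}
Let $Z$ and $W$ be allowable for $\mathcal S_1$, with $\bar p+\bar q\le\bar t$. Let $K,K'$ be bounded complexes whose cohomology sheaves are locally constant on the strata, with $K|_U=K'|_U=\Z$. Let $\mu:K\otimes^LK'\to\DD_X[-2d]$ extend the orientation of $U$, and let $\xi\in H^{2a}_A(X,K)$ and $\eta\in H^{2b}_B(X,K')$ extend the classes of $Z|_U$ and $W|_U$. Then $\mu(\xi,\eta)\in H_{2m}^{BM}(X;\Z)$ depends only on $Z$ and $W$.
\end{lem}

\begin{proof}
Fix a general $v$, and put $B'=\Psi_v^{-1}(B)$. Define $\Theta:[0,1]\times X\to X$ by $\Theta(\tau,x)=\Psi_{\tau v}(x)$, and let $\pr$ be the projection to $X$. The cohomology sheaves of $\Theta^*K'$ are locally constant on the fibers of $\pr$. So there is an isomorphism $\Theta^*K'\cong\pr^*K'$ that is the identity at $\tau=0$ (\cite{KS} Proposition 2.7.8). By connectedness it is the identity of $\Z$ on $[0,1]\times U$.

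Restricting $\Theta^*\eta$ to $\tau=1$ gives a class $\eta'\in H^{2b}_{B'}(X,K')$. It has the same image as $\eta$ in $H^{2b}(X,K')$, and its restriction to $U$ is $\Psi_v^*\cl(W|_U)$. Thus $\mu(\xi,\eta)$ is the image of $\mu(\xi,\eta')\in H^{BM}_{2m}(A\cap B';\Z)$. By \eqref{semialgebraic} and \eqref{count}, the set $(A\cap B')\setminus U$ has real dimension at most $2m-2$. Therefore $\mu(\xi,\eta')$ is determined by its restriction to $U$, which is $\cl(Z|_U)\cup\Psi_v^*\cl(W|_U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product} (4)]
Take any refinement of $\mathcal S_1$. Apply Lemma \ref{sheaves} first to $\IC_{\bar p}$ and $\IC_{\bar q}$, which gives the Goresky--MacPherson product. Then apply it to $K=K'=Rf_*\Z$, with $\mu$ the cup product followed by the trace, $\xi=\cl(\tilde Z)$, and $\eta=\cl(\tilde W)$. This gives $f_*\cl(\tilde Z\cdot\tilde W)$, by \cite{F} \S19.2.
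\end{proof}

On a normal surface, Mumford \cite{Mu} defined a rational intersection number for any two curves. If both curves pass through a singular point, their perversities add up to more than $\bar t$. The corresponding perversity in higher dimensions is $\bar n$, with $n_c=\lfloor c/2\rfloor$. Let $\IC$ be the middle intersection complex with rational coefficients, normalized as above.

\begin{thm}\label{mumford}
Let $X$ be a complex projective variety with a sufficiently fine stratification, and let $Z,W$ be cycles of perversity $\bar n$. Their classes on the open stratum extend uniquely to $H^{2a}_A(X,\IC)$ and $H^{2b}_B(X,\IC)$. The product of these extensions in $H_{2m}(X;\Q)$ is the class of an algebraic cycle with rational coefficients supported on $A\cap B$.
\end{thm}

\begin{proof}
We work with $\mathcal W$. On a stratum of codimension $c\geq 1$, the complex $i^!\IC$ lies in degrees $\ge c+1\geq 2n_c+1$. So the analog of \eqref{vanishing} holds for $j\le2a$, which gives uniqueness.

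Let $K=Rf_*\Q$. The decomposition theorem for Hodge modules \cite{Sa} gives a morphism $\iota:\IC\to K$ that is the identity on the open stratum and respects the mixed Hodge structures on cohomology with supports. Let $\pi:K\to\IC$ be its Verdier dual. Then $\pi\cl(\tilde Z)$ and $\pi\cl(\tilde W)$ are the required extensions. Their product is $f_*(\cl(\tilde W)\cap x)$, where
$$
x=\iota\pi\cl(\tilde Z)\in H^{2a}_{f^{-1}A}(Y;\Q)\cong H_{2r}(f^{-1}A;\Q).
$$
Let $u:R\to f^{-1}A$ be the disjoint union of resolutions of the components. Like $\cl(\tilde Z)$, the class $x$ lies in the lowest weight part of $H_{2r}(f^{-1}A;\Q)$. By \cite{D} Proposition 8.2.5, it follows that $x=u_*(x'\cap[R])$ for some $x'\in H^*(R;\Q)$. So the product equals $(fu)_*(x'\cap\cl\gamma)$, where $\gamma=\Delta_Y^!([R]\times\tilde W)$.

Since $2n_c\le c$, we have $e(A,B)\le m$ for the adapted stratification $\mathcal S_0$. By \eqref{estimate}, $\gamma$ is represented by a cycle supported over a closed set $T\subset A\cap B$ of dimension at most $m$. Hence the product comes from $H_{2m}(T;\Q)$, which is spanned by the $m$-dimensional components of $T$.
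\end{proof}

The proof does not require the class $x$ to be algebraic, so it uses none of the standard conjectures. It does not single out a rational equivalence class for the product.

\section{Logarithmic diagonals}\label{logarithmic}

Let $Y$ be a smooth variety and let $D=\bigcup_{j\in J}D_j$ be a simple normal crossing divisor. For $I\subset J$ put $D_I=\bigcap_{j\in I}D_j$ and $D_I^\circ=D_I\setminus\bigcup_{j\notin I}D_j$, and put $Y^\circ=Y\setminus D$. In this section we write $\Delta_Y^!$ as the sum of a main term and of terms coming from the $D_I$, and we estimate the main term.

We use the $n$-fold version of the logarithmic product of \cite{KaS}. Let $s_j$ be the canonical section of $\mathcal O(D_j)$. Let $L=L(Y,D)$ be the scheme whose points are tuples $(y_1,\dots,y_n)$ of points of $Y$ together with isomorphisms
$$
u_{ij}:y_1^*\mathcal O(D_j)\to y_i^*\mathcal O(D_j),\qquad u_{ij}(y_1^*s_j)=y_i^*s_j\qquad(2\le i\le n,\ j\in J).
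$$
We regard $L$ as a scheme over $Y$ by means of $y_1$, and we write $\rho:L\to Y^n$ for the projection. The \emph{logarithmic diagonal} is the section $\delta:Y\to L$ given by $y_i=y_1$ and $u_{ij}=\id$. Thus $\rho\delta=\Delta_Y$.

\begin{prop}\label{properties}
The scheme $L$ has the following properties.
\begin{enumerate}
\item $L\to Y$ is smooth, and the normal bundle of $\delta$ is $N_Y=T_Y(-\log D)^{\oplus(n-1)}$.
\item Let $L_I\subset L$ be the preimage of $D_I$. Then $\rho$ restricts to $\rho_I:L_I\to D_I^n$. The preimage of $D_I^\circ$ in $L$ equals $\rho_I^{-1}((D_I^\circ)^n)$, and it is a torsor over $(D_I^\circ)^n$ under a split torus. For $I=\emptyset$ it is isomorphic to $(Y^\circ)^n$.
\item Let $(M,E)$ be another such pair, and let $g:Y\to M$ satisfy $g^{-1}(E)\subset D$. Then $g^n$ lifts to a morphism $L(Y,D)\to L(M,E)$ compatible with the logarithmic diagonals. The induced map $N_Y\to g^*N_M$ is the logarithmic differential of $g$ on each summand.
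\end{enumerate}
\end{prop}

\begin{proof}
If $x_j$ is a local equation of $D_j$, then $L$ is given by $x_j(y_i)/u_{ij}=x_j(y_1)$, with $u_{ij}$ invertible. The map $(y,u)\mapsto(x_j(y)/u_j)_{j\in J}$ is smooth, because the $dx_j$ with $x_j(y)=0$ are independent and the remaining components have nonzero derivative in $u_j$. So $L\to Y$ is smooth, by base change. The sheaf $\Omega_{L/Y}$ is generated by $y_i^*\Omega_Y$ and the $du_{ij}$, for $i\ge2$, with relations $y_i^*dx_j=x_j(y_1)\,du_{ij}$. Along $\delta$ this is, for each $i$, a presentation of $\Omega_Y(\log D)$ in which $du_{ij}$ corresponds to $dx_j/x_j$. This gives (1).

On $L$, the sections $y_i^*s_j$ and $y_1^*s_j$ have the same zero scheme. Over $(D_I^\circ)^n$, the isomorphism $u_{ij}$ is uniquely determined for $j\notin I$ and arbitrary for $j\in I$. This gives (2).

For (3), write $g^*E_l=\sum_ja_{lj}D_j$ and assign to $E_l$ the isomorphisms $\bigotimes_ju_{ij}^{\otimes a_{lj}}$. The induced map of normal bundles is given by $dg$ over the dense open set $Y^\circ$, so it is given by the logarithmic differential everywhere.
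\end{proof}

Let $P$ be a variety with a morphism to $Y^n$, and put $P_L=P\times_{Y^n}L$. Then $P_L\times_LY=P_\Delta$. By (2), the preimage of $(Y^\circ)^n$ in $P$ is identified with an open subset of $P_L$. Let $P^\sharp$ be its closure, which is a variety or is empty.

\begin{prop}\label{decomposition}
There are classes $\gamma_I\in\CH(P\times_{Y^n}D_I^n)$, for $I\ne\emptyset$, such that
$$
\Delta_Y^![P]=\delta^![P^\sharp]+\sum_{I\ne\emptyset}\Delta_{D_I}^!\gamma_I\quad\text{in }\CH(P_\Delta).
$$
\end{prop}

\begin{proof}
We claim that every class in $\CH(P_L)$ supported over $D$ has the form $\sum_{I\neq\emptyset}\rho_I^!\gamma_I$. Suppose the class is supported over the union of the $D_I$ with $|I|=\nu$. The sets $D_I^\circ$ with $|I|=\nu$ are disjoint and open in this union. A torsor under a split torus is an open subset of a vector bundle, so flat pull-back to it is surjective on Chow groups. By Proposition \ref{properties} (2), the part of our class over $D_I^\circ$ is therefore pulled back from $P\times_{Y^n}(D_I^\circ)^n$. Extend the class found there to a class $\gamma_I$ on $P\times_{Y^n}D_I^n$. After subtracting $\sum_{|I|=\nu}\rho_I^!\gamma_I$, we are left with a class supported over the $D_I$ with $|I|=\nu+1$. The claim follows by repeating this step.

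The class $\rho^![P]-[P^\sharp]$ vanishes over $Y^\circ$. Hence
$$
\rho^![P]=[P^\sharp]+\sum_{I\ne\emptyset}\rho_I^!\gamma_I .
$$
Now apply $\delta^!$. On the left, $\delta^!\rho^!=\Delta_Y^!$. The base change $\delta_I:D_I\to L_I$ of $\delta$ is a regular embedding of the same codimension as $\delta$, so $\delta^!=\delta_I^!$ on schemes over $L_I$ (\cite{F} Theorem 6.2(c)). Thus $\delta^!\rho_I^!=(\rho_I\delta_I)^!=\Delta_{D_I}^!$.
\end{proof}

To estimate the main term we need the following lemma. It takes the place of a general translation in the fibers of a vector bundle.

\begin{lem}\label{zero}
Let $N$ be a vector bundle of rank $\nu$ on a scheme $M$, and let $C\subset N$ be a closed subscheme of dimension at most $e+\nu$. For every morphism $Q\to M$, intersection with the zero section of $N|_Q$ maps $\CH(Q\times_MC)$ into $F_e\CH(Q/M)$.
\end{lem}

\begin{proof}
We first show that, for any morphism $Q'\to T$ and any vector bundle $G$ on $T$,
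\begin{equation}\label{chern}
c_i(G)\cap F_j\CH(Q'/T)\subset F_{j-i}\CH(Q'/T).
\end{equation}
Suppose $G$ is a line bundle. Let $V\subset Q'$ be a subvariety, and let $V'\subset T$ be the closure of its image. Then $G|_{V'}$ is the bundle of a Cartier divisor on $V'$. The pull-back of this divisor to $V$ represents $c_1(G)\cap[V]$, and it lies over a proper closed subset of $V'$. This proves \eqref{chern} for line bundles.

If $G$ has rank $w$, then $s_i(G)\cap\xi=\varpi_*(c_1(\mathcal O(1))^{w-1+i}\cap\varpi^*\xi)$, where $\varpi:Q'\times_T\proj(G)\to Q'$ is the projection. For $\xi\in F_j$, the class $\varpi^*\xi$ lies in $F_{j+w-1}$ relative to $\proj(G)$. So $s_i(G)\cap\xi\in F_{j-i}$, by the case of line bundles. Chern classes are weighted homogeneous polynomials in Segre classes, and \eqref{chern} follows.

Now take $T=\proj(N\oplus1)$, with universal quotient bundle $G$ of rank $\nu$, and $Q'=Q\times_MT$. The closure $\bar\xi$ in $Q'$ of a cycle $\xi$ on $Q\times_MC$ lies in $F_{e+\nu}\CH(Q'/T)$. The intersection of $\xi$ with the zero section is the push-forward to $Q$ of $c_\nu(G)\cap\bar\xi$ (\cite{F} Proposition 3.3). By \eqref{chern} it lies in $F_e\CH(Q/M)$.
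\end{proof}

Call $g:(Y,D)\to(M,E)$ a \emph{logarithmic submersion} if $g^{-1}(E)\subset D$ and the map $T_Y(-\log D)\to g^*T_M(-\log E)$ is surjective.

\begin{prop}\label{mainterm}
Let $g:(Y,D)\to(M,E)$ be a logarithmic submersion. If the image of $P$ in $M^n$ has dimension at most $e+(n-1)\dim M$, then $\delta^![P^\sharp]\in F_e\CH(P_\Delta/M)$.
\end{prop}

\begin{proof}
We may assume $P^\sharp\ne\emptyset$. Let $\Gamma$ be the closure of the image of $P^\sharp$ in $L(M,E)$. Its generic point lies over $(M\setminus E)^n$, where $L(M,E)\to M^n$ is an isomorphism. So $\dim\Gamma\le e+\operatorname{rank}N_M$. Let $C\subset N_M$ be the normal cone of $\Gamma\times_{L(M,E)}M$ in $\Gamma$. It is empty or has the same dimension as $\Gamma$.

Let $Q=P^\sharp\times_LY\subset P_\Delta$, and let $C'\subset N_Y|_Q$ be the normal cone of $Q$ in $P^\sharp$. By definition, $\delta^![P^\sharp]$ is the unique class on $Q$ whose flat pull-back to $N_Y|_Q$ is $[C']$. The morphism $P^\sharp\to\Gamma$ induces a morphism of normal cones $C'\to C$ compatible with $N_Y\to N_M$. Hence
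$$
C'\subset\lambda^{-1}(Q\times_MC),\qquad\text{where }\lambda:N_Y|_Q\to N_M|_Q .
$$
By Proposition \ref{properties} (3), $\lambda$ is a surjection of vector bundles, so it is an affine bundle. By \cite{F} Proposition 1.9, we have $[C']=\lambda^*\xi$ for some $\xi\in\CH(Q\times_MC)$. Therefore $\delta^![P^\sharp]$ is the intersection of $\xi$ with the zero section of $N_M|_Q$, and Lemma \ref{zero} applies.
\end{proof}

\section{Construction of the adapted stratification}\label{construction}

We build the stratification from the top dimension down. At each step we replace a morphism by a logarithmic submersion, using the following result. It is due to Abramovich and Karu in characteristic zero (\cite{AK}; see \cite{ADK} Theorem 1.1 for nonclosed fields) and to Temkin in general (\cite{T} Theorem 1.2.9).

\begin{thm}\label{toroidal}
Let $Y\to T$ be a dominant morphism of varieties. There are resolutions $Y'\to Y$ and $M\to T$, simple normal crossing divisors $D\subset Y'$ and $E\subset M$, and a logarithmic submersion $(Y',D)\to(M,E)$ over $T$.
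\end{thm}

The cited theorems give a toroidal or log smooth morphism. Such a morphism is a logarithmic submersion (\cite{K} Proposition 3.12).

\begin{lem}\label{descent}
Let $h:Y\to X$ be a morphism from a smooth variety, and let $\pi:Y'\to Y$ be a resolution. A stratification adapted to $h\pi$ is adapted to $h$.
\end{lem}

\begin{proof}
If $P$ lies over $(A_1,\dots,A_n)$, so does $P\times_{Y^n}(Y')^n$. For $\gamma\in\CH(P)$, functoriality and \eqref{degree} give
$$
\pi_*\Delta_{Y'}^!(\pi^n)^!\gamma=\pi_*\pi^!\Delta_Y^!\gamma=(\deg\pi)\,\Delta_Y^!\gamma .
$$
The left side lies in $F_{e(A_1,\dots,A_n)}$, and $\deg\pi$ is invertible.
\end{proof}

\begin{lem}\label{envelope}
Let $G$ be a proper closed subset of a smooth variety $Y$. There are finitely many proper morphisms $Y_j\to G$ from smooth varieties with the following property. If $P$ is a variety with a morphism to $Y^n$, one of whose components has image in $G$, then $\Delta_Y^![P]$ is the push-forward of $\Delta_{Y_j}^!\gamma$ for some $j$ and some $\gamma\in\CH(P\times_{Y^n}Y_j^n)$.
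\end{lem}

\begin{proof}
By Noetherian induction, $G$ is a finite union of locally closed subvarieties $G_j$ whose closures have resolutions $u_j:Y_j\to\overline{G_j}$ that are finite and flat over $G_j$. Suppose that the first component of $P\to Y^n$ sends the generic point of $P$ into $G_j$. Then
$$
P'=P\times_{Y^n}(Y_j\times Y^{n-1})\to P
$$
is proper, and it is finite and flat of invertible degree over a dense open set. So some cycle $\gamma'$ on $P'$ pushes forward to $[P]$.

The base change of $\Delta_Y$ to $Y_j\times Y^{n-1}$ is the graph embedding $(\id\times u_j^{n-1})\circ\Delta_{Y_j}$, which is regular of the same codimension as $\Delta_Y$. Hence $\Delta_Y^!\gamma'=\Delta_{Y_j}^!\gamma$ with $\gamma=(\id\times u_j^{n-1})^!\gamma'$. Pushing forward to $P_\Delta$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We use induction on $d=\dim X$, starting with the empty scheme. Call a smooth variety $Y$ over $X$ \emph{dominant} if its image is dense in a $d$-dimensional component $T$ of $X$.

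We first enlarge the given family. For each dominant member $Y$, apply Theorem \ref{toroidal} to $Y\to T$ to obtain $(Y',D)\to(M,E)$. Add to the family the connected components of all $D_I$ with $I\ne\emptyset$, and repeat this for the new members that are dominant. The process stops because $\dim D_I<\dim Y$.

Next choose a closed subset $X'\subset X$ of dimension less than $d$ such that:
\begin{enumerate}
\item $X\setminus X'$ is smooth of pure dimension $d$, and each of its components is contained in or disjoint from each of the given closed sets;
\item $X'$ contains the image of every member that is not dominant;
\item each of the morphisms $M\to X$ is finite over $X\setminus X'$.
\end{enumerate}
For each dominant $Y$, apply Lemma \ref{envelope} to the preimage $G$ of $X'$ in $Y'$, and add the resulting varieties $Y_j$ to the family. They map to $X'$.

By induction, $X'$ has a stratification that is compatible with the given closed sets and adapted to all members that are not dominant. Together with the components of $X\setminus X'$ it forms a stratification of $X$. This is still adapted to those members, because $e(A_1\cap X',\dots,A_n\cap X')\le e(A_1,\dots,A_n)$.

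It remains to show that it is adapted to each dominant member $Y$, which we do by induction on $\dim Y$. By Lemma \ref{descent} it suffices to treat $Y'$. Let $P\to(Y')^n$ lie over $(A_1,\dots,A_n)$, and put $e=e(A_1,\dots,A_n)$. Since $\CH(P)$ is generated by subvarieties, we may assume that $P$ is a variety, and we must show that $\Delta_{Y'}^![P]\in F_e$.

If some component of $P\to(Y')^n$ has image in $G$, this follows from Lemma \ref{envelope}, since the stratification is adapted to the $Y_j$.

Otherwise, for each $i$, the $i$th component sends the generic point of $P$ to a point over $A_i\cap S$, where $S$ is the stratum $T\setminus X'$. By (3), the image of $P$ in $M^n$ has dimension at most
$$
\sum_{i=1}^n\dim(A_i\cap S)\le e+(n-1)\dim S=e+(n-1)\dim M .
$$
Now write $\Delta_{Y'}^![P]$ as in Proposition \ref{decomposition}. By Proposition \ref{mainterm}, the term $\delta^![P^\sharp]$ lies in $F_e\CH(P_\Delta/M)\subset F_e\CH(P_\Delta/X)$. Each component of $D_I$, for $I\neq\emptyset$, is a member of the family of dimension less than $\dim Y$, so the stratification is adapted to it. Hence the terms $\Delta_{D_I}^!\gamma_I$ also lie in $F_e\CH(P_\Delta/X)$. This proves \eqref{estimate}.
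\qed

\end{document}
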